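\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathfrak R}
\newcommand{\GG}{\mathbb G}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The solvable Baer--Suzuki theorem]
{A short proof of the solvable Baer--Suzuki theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest and, independently, Gordeev, Grunewald, Kunyavski\u\i\ and
Plotkin showed that an element of prime order $>3$ of a finite or
linear group lies in the solvable radical as soon as it generates a
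solvable subgroup with each of its conjugates. We give a short proof.
One character average settles all simple groups with a cyclic Sylow
subgroup for the prime in question, without the classification. The
remaining groups are treated with the classification, by induction and
the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Membership in the Fitting subgroup can be tested on pairs of
conjugates (see \cite{AL}):

\begin{theorem}[Baer--Suzuki]
An element $g$ of a finite group $G$ lies in the Fitting subgroup if
and only if all the subgroups $\langle g,g^x\rangle$, $x\in G$, are
nilpotent.
\end{theorem}

For the solvable radical $\RR(G)$, the corresponding test fails for
involutions and for some elements of order $3$, and four conjugates
are needed in general \cite{FGG}, \cite{GGKP1}. For larger primes two
suffice. This was shown by Guest \cite{Gu} and by Gordeev, Grunewald,
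Kunyavski\u\i\ and Plotkin \cite{GGKP2}, and our purpose is to give a
simpler proof.

\begin{theorem}\label{th:main}
Let $g$ be an element of prime order $\ell>3$ of a finite group $G$.
Then $g\in\RR(G)$ if and only if all the subgroups
$\langle g,g^x\rangle$, $x\in G$, are solvable.
\end{theorem}

Applying this to $G/\RR(G)$ and using the solvability of
$\{2,3\}$-groups, one obtains

\begin{corollary}\label{cor:solv}
A finite group in which any two conjugate elements generate a solvable
subgroup is solvable.
\end{corollary}

\begin{remark}
Both statements pass to subgroups $G$ of $GL_n(K)$ by the usual
argument (cf.\ \cite{FGG}). By a theorem of Zassenhaus, solvable
linear groups of degree $n$ have derived length at most some $d=d(n)$.
Suppose that $\langle g^G\rangle$ is not solvable. Then the $d$-th
derived subgroup of $\langle g^{G_0}\rangle$ contains an element
$w\ne1$ for some finitely generated subgroup $G_0\ni g$. By a theorem
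of Mal'cev, some representation of $G_0$ of degree $n$ over a finite
field is nontrivial on $w$. In its image the normal closure of $g$ is
not solvable, and Theorem \ref{th:main} provides a nonsolvable
$\langle g,g^x\rangle$. For the corollary, take $w$ in the $d$-th
derived subgroup of $G_0$. See \cite[Chapters 3, 4]{We} for the two
theorems used.
\end{remark}

\begin{remark}
Induction reduces Theorem \ref{th:main} to elements with few
overgroups, and these account for much of the length of the earlier
proofs. The proof in \cite{Gu}, which also describes the exceptions for
$\ell=3$, goes through the simple groups family by family. It uses
counting over maximal subgroups and the classification of linear
groups with primitive prime divisors. The proof in \cite{GGKP2} uses
Gow's theorem on commutators, Coxeter cells, generation results from
\cite{GS}, the maximal subgroups of ${}^2B_2$, ${}^2G_2$ and
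${}^2F_4$, and machine computations for thirteen small groups.

Two short arguments replace all of these tools here: a character
average (Proposition \ref{prop:cyclic}) and a pigeonhole argument
(Lemma \ref{lem:field}). The first rests on the classical
Brauer--Dade description of blocks of cyclic defect. We still use the
classification of finite simple groups, the textbook structure of
groups of Lie type, and three facts read from the standard tables of
sporadic groups.
\end{remark}

\begin{remark}
Averaging characters of the principal block over products of
conjugates is the method of Glauberman's $Z^*$-theorem \cite{Gl}. The
closest result to Proposition \ref{prop:cyclic} known to us is due to
Guralnick and Robinson \cite[Theorem 2.1]{GR}: if the Sylow
$\ell$-subgroups are cyclic, $g$ has order $\ell$, and every $[g,x]$
is trivial or $\ell$-singular, then $g\in O_\ell(G)$. The reduction in
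Section \ref{sec:strat} is the standard one, and induction through
parabolic and rank one subgroups appears in \cite{GS}, \cite{Gu} and
\cite{GGKP2}. The two cases that end Section \ref{sec:gen} are taken,
in shortened form, from \cite[Section 5]{GGKP2}. The monomial matrix
used there also occurs in \cite{Gu}.
\end{remark}

\noindent{\it Notational conventions}. We write $g^x=x^{-1}gx$,
$[a,b]=a^{-1}a^b$ and $P^\#=P\setminus\{1\}$. The $\ell$-part of an
element $h$ is $h_\ell$, and $O^{p'}(H)$ is the subgroup generated by
the $p$-elements of $H$. The letter $p$ is reserved for the
characteristic. Unitary groups $SU_n(q)$ consist of matrices over
$\mathbb F_{q^2}$. In $Sz(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$, the
parameter $q$ is an odd power of $p$.

\section{Strategy of proof}\label{sec:strat}

The ``only if'' part of Theorem \ref{th:main} is clear. For the rest
of the paper, $(G,g)$ is a counterexample to the ``if'' part with
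$|G|$ minimal, and $X$ is the conjugacy class of $g$. Any two elements
of $X$ generate a solvable group, and minimality gives

\medskip
\noindent{\bf (Min)} {\it If $y\in X$ lies in a proper subgroup $H$ of
$G$, then $y\in\RR(H)$. In particular, $y$ has trivial image in every
almost simple quotient of $H$.}

\begin{lemma}\label{lem:red}
There is a nonabelian simple group $L$ such that
$G=L\langle g\rangle\le\Aut L$.
\end{lemma}

\begin{proof}
We have $\RR(G)=1$, as otherwise $G/\RR(G)$ is a smaller
counterexample. So the socle of $G$ has trivial centralizer, and
$[N,g]\ne1$ for some minimal normal subgroup $N$. If
$N\langle g\rangle$ were proper, (Min) would give
$[N,g]\le\RR(N)=1$. Hence $G=N\langle g\rangle$, and
$\langle g\rangle$ is transitive on the simple factors of $N$. Let $L$
be one of them.

Suppose that $N\ne L$, so that there are $\ell$ factors. Every
nonsolvable finite group has a nonsolvable $2$-generated subgroup
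(Thompson; see \cite{Fl} for a short proof). Let $\langle a,b\rangle$
be such a subgroup of $L$, and put $x=ab^{g^2}$. Then
$\langle g,g^x\rangle\cap N$ contains
\[
z=(g^x)^{-1}g=x^{-1}x^g=a^{-1}\cdot a^g\cdot(b^{-1})^{g^2}\cdot b^{g^3},
\]
where the four terms lie in different factors. The projections of $z$
and $z^{g^{-2}}$ to $L$ are $a^{-1}$ and $b^{-1}$. So
$\langle g,g^x\rangle$ is not solvable, a contradiction. Thus $N=L$.
Finally, $C_G(L)$ embeds in the cyclic group $G/L$, so
$C_G(L)\le\RR(G)=1$.
\end{proof}

Applying (Min) to $N_G(J)$, we note that
\begin{equation}\label{eq:J}
\parbox{0.8\textwidth}{if $J$ is a proper quasisimple subgroup of $L$
normalized by $g$, then $g$ acts trivially on $J/Z(J)$.}
\end{equation}

In Section \ref{sec:cyc} we show that if $\ell$ divides $|L|$, then
the Sylow $\ell$-subgroups of $G$ are not cyclic. After that, a
subgroup violating (Min) is easy to find. This is done for alternating
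and sporadic groups in Section \ref{sec:spor} and for groups of Lie
type in Sections \ref{sec:rank1} and \ref{sec:gen}. Only field
automorphisms of $PSL_2(q)$ and $Sz(q)$ need a different argument.

\section{Cyclic Sylow subgroups}\label{sec:cyc}

Let $\ell$ be an odd prime, and let $\Gamma$ be a finite perfect group
with a cyclic Sylow $\ell$-subgroup $S\ne1$. Let $P\le S$ have order
$\ell$, and put $e=|N_\Gamma(P):C_\Gamma(P)|$. Then
\[
2\le e\le\ell-1.
\]
Indeed, an $\ell'$-automorphism of $S$ that is trivial on $P$ is
trivial. So $e=1$ would give $N_\Gamma(S)=C_\Gamma(S)$, and $\Gamma$
would have a normal $\ell$-complement by Burnside's theorem.

Let $\theta=\lambda_1+\dots+\lambda_e$ be the sum of an
$N_\Gamma(P)$-orbit of nontrivial linear characters of $P$. We use the
following special case of \cite[Theorem 1 and Corollary 1.9]{Da}; see
also \cite[Section 2]{PZ}.

\begin{theorem}[Brauer, Dade]\label{th:BD}
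There are distinct irreducible characters
$\chi_0,\chi_1,\dots,\chi_e$ of $\Gamma$, with $\chi_1$ trivial, and
signs $\eps_0,\dots,\eps_e$ such that for $h\in\Gamma$:
\begin{enumerate}
\item[(i)] if $h_\ell=1$, then $\sum_{i=0}^e\eps_i\chi_i(h)=0$;
\item[(ii)] if $h_\ell\in P^\#$, then
$\eps_0\chi_0(h)=-\theta(h_\ell)$, and $\eps_i\chi_i(h)=1$ for
$1\le i\le e$.
\end{enumerate}
\end{theorem}

Here $\chi_1,\dots,\chi_e$ are the nonexceptional characters of the
principal $\ell$-block, and $\chi_0$ is the exceptional character
attached to an extension of $\lambda_1$ to $S$.

\begin{prop}\label{prop:cyclic}
The group $\langle P,P^x\rangle$ is perfect for some $x\in\Gamma$.
\end{prop}

\begin{proof}
Suppose not, and put $\Psi=\sum_{i=0}^e\eps_i\chi_i$. Since
$\theta(1)=e$, Theorem \ref{th:BD} gives
\begin{equation}\label{eq:Psi}
\Psi(h)=e-\theta(h_\ell)\qquad\text{whenever }h_\ell\in P.
\end{equation}
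We compute in two ways the mean $\mu$ of $\Psi(uv^x)$ over all
$u,v\in P^\#$ and $x\in\Gamma$. Note that each $\lambda_j$ has mean
$-1/(\ell-1)$ on $P^\#$.

First fix $x$. The group $H=\langle P,P^x\rangle$ is not perfect and
is generated by elements of order $\ell$, so it has a normal subgroup
$K$ of index $\ell$. The subgroups of order $\ell$ in $H$ are all
conjugate, because its Sylow $\ell$-subgroups are cyclic. They
generate $H$, so none of them lies in $K$. Hence $K$ is an
$\ell'$-group and $H=K\rtimes P$. The projection $\pi\colon H\to P$
maps $P^x$ bijectively onto $P$, and $h_\ell$ is conjugate to $\pi(h)$
for each $h\in H$. By \eqref{eq:Psi},
\[
\Psi(uv^x)=e-\sum_{j=1}^e\lambda_j(u)\,\lambda_j(\pi(v^x)).
\]
The mean over $u$ and $v$ does not depend on $x$, and we obtain
\begin{equation}\label{eq:lower}
\mu=e-\frac{e}{(\ell-1)^2}\ge\frac{3e}4 .
\end{equation}

Now fix $u$ and $v$ instead. By Schur's lemma, the mean of
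$\chi_i(uv^x)$ over $x$ is $\chi_i(u)\chi_i(v)/\chi_i(1)$. Therefore
\[
\mu=\Bigl(\frac{e}{\ell-1}\Bigr)^{2}\frac{\eps_0}{\chi_0(1)}
+\sum_{i=1}^e\frac{\eps_i}{\chi_i(1)} .
\]
Of these $e+1$ terms, the one with $i=1$ equals $1$. Some other term
is negative, because $\Psi(1)=0$. Each of the remaining $e-1$ terms is
at most $1/2$, because $\Gamma$ has no nontrivial linear character.
Thus $\mu<(e+1)/2\le3e/4$, contrary to \eqref{eq:lower}.
\end{proof}

We return to the minimal counterexample.

\begin{corollary}\label{cor:noncyc}
If $\ell$ divides $|L|$, then $g$ lies in an elementary abelian
subgroup $E\le G$ of order $\ell^2$.
\end{corollary}

\begin{proof}
Let $S$ be a Sylow $\ell$-subgroup of $G$ containing $g$. If $g\in L$,
then $G=L$, and $S$ is not cyclic by Proposition \ref{prop:cyclic}. If
$g\notin L$, then $S$ is not cyclic because $S\cap L\ne1$. As $\ell$
is odd, $S$ has a subgroup $Z\ne\langle g\rangle$ of order $\ell$. If
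$g\notin Z(S)$, choose $Z$ inside $Z(S)$. Then
$E=\langle g\rangle\times Z$ is as required.
\end{proof}

\section{Alternating and sporadic groups}\label{sec:spor}

The groups of this section have outer automorphism groups of order
dividing $4$. So $G=L$, and $\ell^2$ divides $|L|$ by Corollary
\ref{cor:noncyc}.

\begin{lemma}\label{lem:alt}
$L$ is not an alternating group.
\end{lemma}

\begin{proof}
A product of disjoint $\ell$-cycles lies in a diagonally embedded copy
of the simple group $A_\ell$. By (Min), $L=A_\ell$. But $\ell^2$ does
not divide $|A_\ell|$.
\end{proof}

\begin{lemma}\label{lem:spor}
$L$ is neither a sporadic group nor the Tits group ${}^2F_4(2)'$.
\end{lemma}

\begin{proof}
We take three facts from \cite{At} and \cite[Tables 5.3a--z]{GLS}.
\begin{enumerate}
\item[(a)] If $t$ is an involution of a sporadic group, or an element
of order $3$ of $He$, then the solvable radical of its centralizer is
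a $\{2,3\}$-group.
\item[(b)] If $L$ is sporadic, $\ell>3$ and $\ell^2$ divides $|L|$,
then elements of order $\ell$ have centralizers of even order, with
four exceptions. These are the classes $5C$ of $HS$, $5B$ of $McL$ and
$7B$ of $O'N$, with centralizers of order $\ell^2$, and the class $7C$
of $He$, with centralizer of order $3\cdot7^3$.
\item[(c)] The subgroups $PSU_3(5)<HS$, $PSU_3(5)<McL$ and
$PSL_2(25)<{}^2F_4(2)'$ have index prime to $5$. The subgroup
$PSL_3(7)<O'N$ has index prime to $7$.
\end{enumerate}
By (Min), $g$ commutes with no element $t$ as in (a). By (b), and
since $|{}^2F_4(2)'|=2^{11}\cdot3^3\cdot5^2\cdot13$, only the four
pairs $(L,\ell)$ of (c) remain. For these, Sylow's theorem puts $g$ in
a proper nonabelian simple subgroup, contrary to (Min).
\end{proof}

\section{Groups of Lie rank 1}\label{sec:rank1}

By the classification, we now have $L=O^{p'}(\GG^F)$, where $\GG$ is a
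simple algebraic group of adjoint type in characteristic $p$ and $F$
is a Steinberg endomorphism. An automorphism of $L$ of prime order
$>3$ either lies in $\GG^F$ or is conjugate in $\Aut L$ to a standard
field automorphism \cite[Theorem 2.5.1, Proposition 4.9.1]{GLS}. In
the latter case we may assume that $g$ is standard. The field
parameter of $L$ is then $q=q_0^\ell\ge32$.

In this section $L$ is one of $PSL_2(q)$, $PSU_3(q)$, $Sz(q)$,
${}^2G_2(q)$. For the Sylow subgroups and centralizers of these
groups, see \cite[II.8, II.10]{Hu}, \cite{Su} and
\cite[Section 6.5]{GLS}.

\begin{lemma}\label{lem:inner}
If $L$ has Lie rank $1$, then $g\notin\GG^F$.
\end{lemma}

\begin{proof}
Otherwise $G=L$, since $|\GG^F:L|\le3$. By Corollary \ref{cor:noncyc}
the Sylow $\ell$-subgroups of $L$ are not cyclic. For $\ell>3$ this
leaves two possibilities.

The first is $L=PSL_2(q)$ with $\ell=p<q$. Then $g$ lies in a
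$PGL_2(q)$-conjugate of $PSL_2(p)$, contrary to (Min).

The second is $L=PSU_3(q)$ with $\ell\mid q(q+1)$, so that $q\ge4$.
Lift $g$ to an element of order $\ell$ of $SU_3(q)$. The lift is
diagonal in an orthogonal basis, or a transvection, or a regular
unipotent element. In the first two cases it preserves a nondegenerate
plane and is not scalar on it. The stabilizer of the plane induces an
almost simple subgroup of $PGU_2(q)\cong PGL_2(q)$, so (Min) fails. In
the last case $q$ is odd, and $g$ lies in a $PGU_3(q)$-conjugate of
$\Omega_3(q)\cong PSL_2(q)$, because the regular unipotent elements
form a single class of $PGU_3(q)$. Again (Min) fails.
\end{proof}

\begin{lemma}\label{lem:field}
If $L$ has Lie rank $1$, then $g$ is not a field automorphism.
\end{lemma}

\begin{proof}
Suppose that it is. If $L=PSU_3(q)$, then $g$ induces a field
automorphism of order $\ell$ on the standard subgroup $SU_2(q)$. If
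$L={}^2G_2(q)$, take an involution $t$ in $C_L(g)={}^2G_2(q_0)$. Then
$g$ normalizes $C_L(t)'\cong PSL_2(q)$, and does not centralize it
since $q$ does not divide $|C_L(g)|$. Both cases contradict
\eqref{eq:J}.

So $L$ is $PSL_2(q)$ or $Sz(q)$. Let $U$ be the standard Sylow
$p$-subgroup, of order $q$ or $q^2$ respectively. The two families
share the following properties.
\begin{enumerate}
\item[(a)] $U$ permutes the other Sylow $p$-subgroups regularly and
meets each of them trivially. Moreover, $C_L(u)\le U$ for $u\in U^\#$.
\item[(b)] A nontrivial elementary abelian $p'$-subgroup $A$ of $L$
has prime order or order $4$, and $N_L(A)/C_L(A)$ is a
$\{2,3\}$-group.
\end{enumerate}
Put $c=|C_L(g)|$. We have $c\le|PGL_2(q_0)|<q_0^3$ or
$c=|Sz(q_0)|<q_0^5$ respectively. As $\ell\ge5$, it follows that
$|U|>4c$.

The element $g$ normalizes $U$ and the opposite subgroup. By (a), it
therefore normalizes exactly $1+|C_U(g)|\le1+c$ of the $1+|U|$ Sylow
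$p$-subgroups, which is at most half of them. By double counting, at
most half of the elements of $X$ normalize $U$. So at least
$|L|/(2c)>|L:U|$ of them do not. All of these lie in $gL$, which is a
union of $|L:U|$ left cosets of $U$. Hence there are
\[
y,\ yu\in X\qquad\text{with}\qquad u\in U^\#,\quad U^y\ne U.
\]

The group $H=\langle y,yu\rangle$ is solvable and contains $u$. Let
$A$ be a minimal normal subgroup of $H$ inside $H\cap L$. If $A$ is a
$p$-group, then so is $A\langle u\rangle$, and (a) gives $A\le U$.
Then $A\le U\cap U^y=1$, which is absurd. So $A$ is as in (b), and
$\Aut A$ is cyclic or $S_3$. Since $H$ is generated by elements of
order $\ell>3$, it induces an $\ell$-group on $A$. By (b), $u$ also
induces a $\{2,3\}$-element on $A$. Hence $A\le C_L(u)\le U$, a
contradiction.
\end{proof}

\section{General case}\label{sec:gen}

It remains to treat $L$ of Lie rank at least $2$. A standard field
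automorphism of order $\ell$ induces a field automorphism of order
$\ell$ on the subgroup $\langle U_\alpha,U_{-\alpha}\rangle$ attached
to a simple root $\alpha$. This subgroup is proper, and it is
quasisimple because $q\ge32$. So \eqref{eq:J} excludes field
automorphisms, and $L\le G\le\GG^F$.

By a {\it factor of Lie type} we mean a group $J=O^{p'}(\mathbb J^\sigma)$,
where $\mathbb J$ is a simple algebraic group in characteristic $p$,
of any isogeny type, and $\sigma$ is a Steinberg endomorphism. Its
centre is a $p'$-group. We need three standard facts.
\begin{enumerate}
\item[(L1)] Let $\MM$ be an $F$-stable Levi subgroup of an $F$-stable
parabolic subgroup, or the connected centralizer of a semisimple
element of $\GG^F$. Then $O^{p'}(\MM^F)$ is a central product of
factors of Lie type, each normal in $\MM^F$, one for each $F$-orbit of
simple components of $\MM$. In particular, it is trivial only if $\MM$
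is a torus \cite[Theorems 2.6.5, 4.2.2]{GLS}.
\item[(L2)] (Borel--Tits.) The centralizer of a nontrivial $p$-element
of $\GG^F$ lies in a proper $F$-stable parabolic subgroup
\cite[Theorem 26.5]{MT}.
\item[(L3)] (Steinberg.) For semisimple $s\in\GG$, the group
$C_\GG(s)/C_\GG(s)^\circ$ embeds in the centre of the simply connected
cover of $\GG$ \cite[Proposition 14.20]{MT}.
\end{enumerate}
The factors in (L1) lie in $L$. None of them is $Sz(2)$: this would
require $L={}^2F_4(2)$, which is not simple.

\begin{lemma}\label{lem:factor}
Let $y\in X$ lie in a proper subgroup $H$ of $G$. Let
$J\not\cong Sz(2)$ be a factor of Lie type that is normal in a
quotient $\overline H$ of $H$. Then $y$ centralizes $J$.
\end{lemma}

\begin{proof}
The group $J/Z(J)$ is either almost simple or one of $S_3$, $A_4$,
$3^2{:}Q_8$ \cite[Theorem 2.2.7]{GLS}. In the first case, (Min) gives
$[J,y]\le J\cap\RR(\overline H)\le Z(J)$. In the other cases
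$\Aut(J/Z(J))$ is a $\{2,3\}$-group, so again $[J,y]\le Z(J)$. Thus
$j\mapsto[j,y]$ is a homomorphism from $J$ to the $p'$-group $Z(J)$.
It is trivial because $J$ is generated by $p$-elements.
\end{proof}

\begin{lemma}\label{lem:reg}
The order of $C_G(g)$ is prime to $p$.
\end{lemma}

\begin{proof}
Fix an $F$-stable Borel subgroup $\mathbb B$, and put
$U=R_u(\mathbb B)^F$ and $B=G\cap\mathbb B=N_G(U)$. Let
$\PP\ge\mathbb B$ be a proper $F$-stable parabolic subgroup, and put
$Q=G\cap\PP$ and $V=R_u(\PP)^F$. By (L1) and Lemma \ref{lem:factor},
every $y\in X\cap Q$ centralizes $O^{p'}(Q/V)$. This group contains
$U/V$, so $y$ normalizes $U$. Hence
\[
X\cap Q=X\cap B.
\]
Since the Lie rank is at least $2$, the subgroups $Q$ generate $G$. So
$X\cap B$ is a normal subset of $G$. It is empty, because $B$ is
solvable and $\RR(G)=1$. Thus $X$ meets none of the subgroups $Q$.
Every proper $F$-stable parabolic subgroup is $L$-conjugate to one of
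the $\PP$, so the lemma follows from (L2).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
By Lemma \ref{lem:reg} and (L1), we have $\ell\ne p$, and
$\TT=C_\GG(g)^\circ$ is a maximal torus containing $g$. The groups $L$
and $\GG^F$ have the same prime divisors, so Corollary
\ref{cor:noncyc} provides an elementary abelian subgroup $E\le G$ of
order $\ell^2$ containing $g$.

\medskip
{\bf Case 1: $E\le\TT$.} Take a root $\alpha$ of $\GG$ relative to
$\TT$. Its image on $E$ is cyclic, so $\alpha(s)=1$ for some
$s\in E^\#$. Then $\MM=C_\GG(s)^\circ$ contains $g$ and is not a
torus. Apply (L1) and Lemma \ref{lem:factor} to the proper subgroup
$G\cap\MM$. They show that $g$ centralizes $O^{p'}(\MM^F)\ne1$,
contrary to Lemma \ref{lem:reg}.

\medskip
{\bf Case 2: $E\not\le\TT$.} Then $\ell$ divides $|C_\GG(g):\TT|$. As
$\ell>3$, (L3) shows that $\GG^F$ is $PGL_n(q)$ or $PGU_n(q)$ with
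$\ell\mid n$. Lift $g$ to $\hat g$ in $GL_n(q)$ or $GU_n(q)$, so that
$\hat g^\ell$ is a scalar $c$. The eigenvalues of $\hat g$ are roots
of $t^\ell-c$, and they are distinct because $\TT$ is a torus. Hence
$n=\ell$, and $t^\ell-c$ is the characteristic polynomial of $\hat g$.

Semisimple classes of $GL_n(q)$ and $GU_n(q)$ are determined by their
characteristic polynomials, and $c^{q+1}=1$ in the unitary case. So in
a suitable basis, orthonormal in the unitary case, $\hat g$ acts by
\[
v_1\mapsto v_2\mapsto\dots\mapsto v_\ell\mapsto cv_1 .
\]
The stabilizer in $G$ of the set of lines $\langle v_i\rangle$ is a
proper subgroup. It contains the images of the even permutation
matrices, so it induces $A_\ell$ or $S_\ell$ on these lines. The
element $g$ induces an $\ell$-cycle, contrary to (Min).
\end{proof}

\begin{thebibliography}{GGKP2}

\bibitem[AL]{AL}
J. Alperin, R. Lyons, {\it On conjugacy classes of $p$-elements},
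J. Algebra {\bf 19} (1971) 536--537.

\bibitem[At]{At}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson,
{\it Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[Da]{Da}
E. C. Dade, {\it Blocks with cyclic defect groups}, Ann. of Math.
{\bf 84} (1966) 20--48.

\bibitem[Fl]{Fl}
P. Flavell, {\it Finite groups in which every two elements generate a
soluble subgroup}, Invent. Math. {\bf 121} (1995) 279--285.

\bibitem[FGG]{FGG}
P. Flavell, S. Guest, R. Guralnick, {\it Characterizations of the
solvable radical}, Proc. Amer. Math. Soc. {\bf 138} (2010) 1161--1170.

\bibitem[Gl]{Gl}
G. Glauberman, {\it Central elements in core-free groups}, J. Algebra
{\bf 4} (1966) 403--420.

\bibitem[GGKP1]{GGKP1}
N. Gordeev, F. Grunewald, B. Kunyavski\u\i, E. Plotkin, {\it A
description of Baer--Suzuki type of the solvable radical of a finite
group}, J. Pure Appl. Algebra {\bf 213} (2009) 250--258.

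\bibitem[GGKP2]{GGKP2}
N. Gordeev, F. Grunewald, B. Kunyavski\u\i, E. Plotkin, {\it From
Thompson to Baer--Suzuki: a sharp characterization of the solvable
radical}, J. Algebra {\bf 323} (2010) 2888--2904; arXiv:0902.1912.

\bibitem[GLS]{GLS}
D. Gorenstein, R. Lyons, R. Solomon, {\it The Classification of the
Finite Simple Groups}, Number 3, Amer. Math. Soc., Providence, RI,
1998.

\bibitem[Gu]{Gu}
S. Guest, {\it A solvable version of the Baer--Suzuki theorem}, Trans.
Amer. Math. Soc. {\bf 362} (2010) 5909--5946.

\bibitem[GR]{GR}
R. M. Guralnick, G. R. Robinson, {\it On extensions of the
Baer--Suzuki theorem}, Israel J. Math. {\bf 82} (1993) 281--297.

\bibitem[GS]{GS}
R. M. Guralnick, J. Saxl, {\it Generation of finite almost simple
groups by conjugates}, J. Algebra {\bf 268} (2003) 519--571.

\bibitem[Hu]{Hu}
B. Huppert, {\it Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem[MT]{MT}
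G. Malle, D. Testerman, {\it Linear Algebraic Groups and Finite Groups
of Lie Type}, Cambridge Univ. Press, 2011.

\bibitem[PZ]{PZ}
M. A. Pellegrini, A. Zalesski, {\it Irreducible characters of finite
simple groups constant at the $p$-singular elements}, arXiv:1406.0621.

\bibitem[Su]{Su}
M. Suzuki, {\it On a class of doubly transitive groups}, Ann. of Math.
{\bf 75} (1962) 105--145.

\bibitem[We]{We}
B. A. F. Wehrfritz, {\it Infinite Linear Groups}, Springer, Berlin,
1973.

\end{thebibliography}
\end{document}
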